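\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\up}{{\uparrow}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

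\begin{document}

\title[Exact dispersion of the pure-loss channel]
{Exact dispersion of the pure-loss bosonic channel.
Unassisted quantum communication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wilde \cite{W1} recently proved the strong converse for the unconstrained
quantum capacity $Q$ of the pure-loss channel, with an error term of order
$\sqrt n$. We find the second-order asymptotics of the largest code size $M$
for every transmissivity $\eta\in(\frac12,1)$ and every error $\ep\in(0,1)$,
both at finite and at unbounded energy. If the $n$ input modes carry at most
$nN$ photons, then $\ln M=nQ(N)+\sqrt{nv(N)}\,\Phi^{-1}(\ep)+O(\ln n)$, with an
explicit $v(N)$. This includes the strong converse at finite energy. With no
energy constraint the term of order $\sqrt n$ is absent: $\ln M=nQ+O(\ln n)$, and
the remainder is $O(1)$ if $\ep<\frac12$ or $\eta\ge\frac78$. The main tool is a
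reverse hypercontractive operator inequality for the beam splitter, which
comes from a differential inequality in the transmissivity.
\end{abstract}

\maketitle

\section{Introduction and formulation of the main result}

\subsection{Definition of the model}
The pure-loss channel is the basic model of an optical fiber. Each photon
reaches the receiver with probability $\eta$, and otherwise it goes to the
environment. Let $\cF$ be the Fock space of $n$ modes, with annihilation
operators $a_1,\ldots,a_n$, displacement operators
$W(\be)=\exp(\be\cdot a^*-\bar\be\cdot a)$ and coherent states
$|\al\ran=W(\al)|0\ran$. We write $\cF_m$ for the subspace with $m$ photons in
total, $\cF_{\le L}=\bigoplus_{m\le L}\cF_m$, and
\begin{equation}\label{dim}
D_m=\dim\cF_m=\binom{m+n-1}{m}.
\end{equation}
For $0<t<1$ put $\bar t=1-t$. The {\it beam splitter} of transmissivity $t$ is
the isometry
\begin{equation}\label{bs}
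V_t:\cF\to\cF\otimes\cF,\qquad
V_t|\al\ran=|\sqrt t\,\al\ran\otimes|\sqrt{\bar t}\,\al\ran .
\end{equation}
The first factor is the receiver $B$ and the second one is the environment $E$.
To use the channel $n$ times is to apply $V_\eta$ and discard $E$. We assume
throughout that
\begin{equation}\label{eta}
\frac12<\eta<1,\qquad G=\frac{\eta}{\bar\eta}\,,
\end{equation}
which is the range where the quantum capacity is positive and finite.

A {\it code} of size $M$ consists of a state on $R\otimes\cF$, where
$\dim R=M$, and a decoding channel from $B$ to a copy $\hat R$ of $R$. Its
{\it fidelity} $F$ is the expectation, in the decoded state, of the projection
on the maximally entangled vector $\Omega\in R\otimes\hat R$. No classical
communication or shared entanglement is available. For $0<\ep<1$ we consider
the largest size of a code with $F\ge1-\ep$ in three settings:
\begin{itemize}
\item $M(n,\ep)$, when the input is arbitrary;
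\item $M(n,\ep;N)$, when the input is supported on $\cF_{\le nN}$;
\item $\overline M(n,\ep;N)$, when its mean photon number is at most $nN$.
\end{itemize}
Our lower bounds use inputs obtained by applying an encoding channel to one
half of $\Omega$. The results therefore hold for entanglement transmission as
well as for entanglement generation. All logarithms are natural.

\subsection{Capacities and converse bounds}
The quantum capacity of the channel is
\begin{equation}\label{cap}
Q=\ln G,
\end{equation}
see Holevo and Werner \cite{HW} and Wolf, P\'erez-Garc\'ia and Giedke
\cite{WPG}. With $N$ photons per mode it is
\begin{equation}\label{capN}
Q(N)=g(\eta N)-g(\bar\eta N),\qquad g(x)=(1+x)\ln(1+x)-x\ln x,
\end{equation}
see Wilde and Qi \cite{WQ}. These formulas describe the limit $n\to\infty$
followed by $\ep\to0$.

Converse bounds for the quantum capacity at a fixed $\ep$ are much more recent.
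For degradable channels in finite dimension, Morgan and Winter \cite{MW}
treated a range of $\ep$ by a reduction to symmetric channels. The full strong
converse is due to Kondra, Brinster, Kampermann, Bru\ss\ and Wyderka
\cite{Kon}, and for all finite-dimensional channels to Cheng and Tomamichel
\cite{CT} and Beigi and Tomamichel \cite{BT}. Second-order lower bounds are
given in \cite{BDL} and \cite{TBR}. Matching upper bounds are known for
some finite-dimensional channels: the qubit dephasing channel \cite{TBR}, the
erasure channel \cite{W2}, and channels close to a reversible one \cite{LN}.
If the pure-loss channel is assisted by two-way classical communication, then
the optimal value of $\ln M$ is $-n\ln\bar\eta+O(1)$, by \cite{WTB} and
\cite{MBGF}. This threshold is strictly larger than $nQ$.

\subsection{An operator inequality for the beam splitter}
The adjoint of the loss channel is the unital completely positive map
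\begin{equation}\label{Pt}
\cP_t(X)=V_t^*(X\otimes I)V_t,\qquad \cP_1={\rm id}.
\end{equation}
Let $\cS$ be the algebra of Schwartz operators on $\cF$, that is, of operators
whose matrix elements in the number basis decay faster than any power. We call
an operator $f$ {\it $\La$-regular} if $f=\de I+X$ with $\de>0$ and
$0\le X\in\cS$, and
\begin{equation}\label{reg}
\sum_{j=1}^n[a_j,f]^*f^{-1}[a_j,f]\le\La^2f .
\end{equation}
This is a quantum form of a Lipschitz condition on $\ln f$. Our converse bounds
rest on the following inequality.

\begin{theo}\label{op}
Let $f$ be $\La$-regular and $h=\cP_{1/G}(f)$. Then for any $T\ge2$,
\begin{equation}\label{op1}
V_\eta^*\left(h^{-s}\otimes f^{s}\right)V_\eta
\le\exp\left(\frac{\La^2}{e^T-1}\right)I,\qquad s=\frac{2\eta-1}{T}\,.
\end{equation}
\end{theo}

The number of modes does not enter (\ref{op1}), and the exponent $s$ can be
taken of order $1/\ln\La$ while the right hand side stays bounded.

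\subsection{Main result: Asymptotics of the optimal code size}
The closest earlier work is the paper \cite{W1} of Wilde, who proved that every
code satisfies
\begin{equation}\label{wilde}
F\le\frac{4n}{4n+b^2}+\frac{e^bG^n}{M}\,,\qquad b>0.
\end{equation}
Together with the lower bound of Mele, Barbarino, Giovannetti and Fanizza
\cite{MBGF}, this gives
\begin{equation}\label{gap}
nQ-O(1)\le\ln M(n,\ep)\le nQ+O(\sqrt n).
\end{equation}
At finite energy, \cite{MBGF} gives lower bounds of the form
$nQ(N)-O(\sqrt n)$. The strong converse at the rate $Q(N)$ is not covered by
\cite{W1}, as is pointed out there, and to our knowledge it has remained open.

We determine the term of order $\sqrt n$ in both problems. Let $\Phi$ be the
standard normal distribution function, and put
\begin{equation}\label{disp}
v(N)=\eta\bar\eta N\left[\ln\left(1+\frac1{\eta N}\right)
+\ln\left(1+\frac1{\bar\eta N}\right)\right]^2 .
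\end{equation}

\begin{theo}\label{main}
For any $N>0$ and $0<\ep<1$, as $n\to\infty$,
\begin{equation}\label{main1}
\ln M(n,\ep;N)=nQ(N)+\sqrt{nv(N)}\,\Phi^{-1}(\ep)+O(\ln n).
\end{equation}
Under the mean photon number constraint,
\begin{equation}\label{main2}
\lim_{n\to\infty}\frac1n\ln\overline M(n,\ep;N)=Q\left(\frac N{1-\ep}\right).
\end{equation}
\end{theo}

\begin{theo}\label{unb}
Every code, of any length $n$ and any energy, satisfies
\begin{equation}\label{unb1}
F\le\exp\left(4ne^{-T/2}\right)\left(\frac{G^n}{M}\right)^{(2\eta-1)/T},
\qquad T\ge2.
\end{equation}
For all $n\ge1$ and $0<\ep<1$,
\begin{equation}\label{unb2}
-Q-\ln\frac2{\ep^2}\le\ln M(n,\ep)-nQ\le
\frac{2\ln(4n)}{2\eta-1}\,\ln\frac e{1-\ep}\,.
\end{equation}
In addition, every code satisfies
\begin{align}
\sqrt F&\le\frac1{\sqrt2}+\left(\frac{G^n}{M}\right)^{1/2},\label{unb3}\\
F&\le\left(\frac{G^n}{M}\right)^{1/2}\quad\text{if}\quad\eta\ge\frac78\,.
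\label{unb4}
\end{align}
Hence $\ln M(n,\ep)=nQ+O(1)$ whenever $\ep<\frac12$ or $\eta\ge\frac78$.
\end{theo}

The lower bound in (\ref{unb2}) differs from that of \cite{MBGF} only in the
constant, and (\ref{unb3}) is a bosonic form of the argument of \cite{MW}. The
rescaling $N\to N/(1-\ep)$ in (\ref{main2}) is the mechanism found by Wilde and
Winter \cite{WW} for classical communication. For the two-way capacities the
corresponding formula is proved in \cite{FMLG}.

From \cite{W1} we take two ideas: to anchor the argument at the balanced beam
splitter, and to control fluctuations by the number of photons in the modes
that the beam splitter leaves empty. Differentiation along a varying exponent
goes back to Gross \cite{Gro}. Reverse hypercontractivity was used for converse
bounds in other coding problems by Liu, van Handel and Verd\'u \cite{LHV} and
by Beigi, Datta and Rouz\'e \cite{BDR}. Conditioning on the number of lost
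photons parallels the conditioning on the number of erasures in \cite{W2}.

\subsection{Order of the correction to the capacity}
As $N\to\infty$,
\begin{equation}\label{large}
Q(N)=Q-\frac{2\eta-1}{2\eta\bar\eta N}+O(N^{-2}),\qquad
v(N)=\frac1{\eta\bar\eta N}+O(N^{-2}),
\end{equation}
which agrees with the absence of a term of order $\sqrt n$ in (\ref{unb2}).
The error term in (\ref{main1}) depends on $N$, however, so Theorem \ref{unb}
needs its own proof. The restriction $\eta>\frac12$ is essential. At
$\eta=\frac12$, one photon in a pair of modes gives a qubit erasure channel with
erasure probability $\frac12$, over which $\ln M$ reaches the order $\sqrt n$
for $\ep>\frac12$, see \cite{TBR}. For $\frac12<\eta<\frac78$ and
$\ep\ge\frac12$ we do not know whether the factor $\ln(4n)$ in (\ref{unb2}) can
be removed.

The paper is organized as follows. Section \ref{semigroup} contains a
commutator estimate for the loss semigroup, and Section \ref{flow} derives
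Theorem \ref{op} from it. In Section \ref{codes} we apply Theorem \ref{op} to
codes and obtain (\ref{unb1}). Section \ref{sectors} adapts the inequality to
fixed photon numbers, and Section \ref{asympt} proves Theorem \ref{main} and
(\ref{unb2}). The bounds (\ref{unb3}) and (\ref{unb4}) are proved in Section
\ref{bounded}.

\section{The loss semigroup}\label{semigroup}

A bounded operator is determined by its symbol
$\widehat X(\al)=\lan\al|X|\al\ran$. The symbol of $\cP_t(X)$ is
$\widehat X(\sqrt t\,\al)$, and the symbol of $[a_j,X]$ is
$\partial\widehat X/\partial\bar\al_j$. For $X\in\cS$ we have
$\Tr X=\int\widehat X\,d\al$, where $d\al$ is the Lebesgue measure on $\C^n$
divided by $\pi^n$. Hence $\cP_t\cP_{t'}=\cP_{tt'}$, and
\begin{equation}\label{P1}
\Tr\cP_t(X)=t^{-n}\Tr X,\qquad [a_j,\cP_t(X)]=\sqrt t\,\cP_t([a_j,X]).
\end{equation}
We will use the operator monotonicity of $x^s$ and $-x^{-s}$, $0<s\le1$, and
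the operator Jensen inequalities for a unital completely positive map $\Theta$
and $X>0$,
\begin{equation}\label{jensen}
\Theta(X^s)\le\Theta(X)^s,\qquad \Theta(X)^{-s}\le\Theta(X^{-s}).
\end{equation}

All computations below take place in the algebra $\cA=\C I+\cS$. Recall that
$\cS$ consists of the operators whose Weyl symbols are Schwartz functions, see
\cite{KKW}. It is stable under multiplication by $a_j$ and $a_j^*$ on either
side, and $XYX'\in\cS$ if $X,X'\in\cS$ and $Y$ is bounded. By Taylor's formula
with a second-order remainder at $\de$, the powers, the logarithm and the
resolvents of $\de I+X$, $0\le X\in\cS$, belong to $\cA$. On Weyl symbols
$\cP_t$ acts by a Gaussian convolution and a dilation, so that $\cP_t(X)$ is a
smooth function of $t$ with values in $\cS$. Finally, $\cA$ preserves the
Schwartz vectors, whose coefficients in the number basis decay faster than any
power. This justifies the commutators and derivatives that we take.

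The generator of the semigroup is
\begin{equation}\label{gen}
\cL X=\sum_{j=1}^n\left(a_j^*Xa_j-\tfrac12\{a_j^*a_j,X\}\right)
=-\frac12\sum_{j=1}^n\left(a_j^*[a_j,X]+[X,a_j^*]a_j\right),
\end{equation}
in the sense that $t\partial_t\cP_t=-\cL\cP_t$. It obeys the product rule
\begin{equation}\label{prod}
\cL(XY)=\cL(X)Y+X\cL(Y)+\sum_j[a_j,X^*]^*[a_j,Y].
\end{equation}

Let $f$ be $\La$-regular, and consider the flow
\begin{equation}\label{ft}
f_t=\cP_{\bar\eta/t}(f),\qquad\bar\eta\le t\le\eta,
\end{equation}
so that $f_{\bar\eta}=f$, $f_\eta=h$ and $t\partial_tf_t=\cL f_t$. Condition
(\ref{reg}) says that
\begin{equation}\label{block}
\begin{pmatrix}\La^2f&C^*\\ C&I_n\otimes f\end{pmatrix}\ge0,
\end{equation}
where $C$ is the column with entries $[a_j,f]$. By complete positivity and
(\ref{P1}), every $f_t$ is $\La$-regular.

Fix $t$, and put $C_j=[a_j,f_t]$ and $R_u=(f_t+u)^{-1}$ for $u\ge0$. Then
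$[a_j,R_u]=-R_uC_jR_u$. We apply (\ref{prod}) to $(f_t+u)R_u=I$ and find that
\begin{equation}\label{res}
(\cL-t\partial_t)R_u=\sum_jR_uC_j^*R_uC_jR_u .
\end{equation}
For $|z|\le\frac12$ define $\mu_z=\pi^{-1}\sin\pi z$ and
\begin{equation}\label{Gz}
\Ga_z(t)=\int_0^\infty u^z\sum_jR_uC_j^*R_uC_jR_u\,du\ge0,\qquad
Y_j=\int_0^\infty u^{z/2}R_uC_jR_u\,du .
\end{equation}
The integral representations
\begin{equation}\label{int}
\ln x=\int_0^\infty\left(\frac1{1+u}-\frac1{x+u}\right)du,\quad
x^z=1+\mu_z\int_0^\infty u^z\left(\frac1{1+u}-\frac1{x+u}\right)du
\end{equation}
and (\ref{res}) give the defect in Jensen's inequality along the flow:
\begin{equation}\label{defect}
(t\partial_t-\cL)\ln f_t=\Ga_0(t),\qquad
(t\partial_t-\cL)f_t^z=\mu_z\Ga_z(t).
\end{equation}
They also show that $[a_j,f_t^{z/2}]=\mu_{z/2}Y_j$, and that
$[a_j,\ln f_t]=Y_j$ when $z=0$.

We want to bound $\sum_jY_j^*Y_j$ by $\Ga_z$. The direct Cauchy--Schwarz
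inequality fails, because $\int R_u\,du$ diverges logarithmically. We cut off
the divergence with the help of (\ref{reg}). Set
\begin{equation}\label{theta}
\theta=\frac1{e^T-1}\,,\qquad\rho=\theta\La^2,\qquad H_u=R_u+\theta f_t^{-1}.
\end{equation}
For any vectors $\xi,\zeta_1,\ldots,\zeta_n$,
\begin{equation}\label{cs}
\begin{aligned}
\Big|\sum_j\lan\zeta_j,Y_j\xi\ran\Big|^2&\le
\int_0^\infty\sum_j\lan\zeta_j,R_u^2H_u^{-1}\zeta_j\ran\,du\\
&\qquad\times\int_0^\infty u^z\sum_j\lan C_jR_u\xi,H_uC_jR_u\xi\ran\,du .
\end{aligned}
\end{equation}
The first factor equals $T\sum_j\|\zeta_j\|^2$, since for every $x>0$,
\begin{equation}\label{Tint}
\int_0^\infty\frac{du}{(x+u)\left(1+\theta(x+u)/x\right)}
=\int_1^\infty\frac{dy}{y(1+\theta y)}=T .
\end{equation}
By (\ref{reg}) the second factor is at most the expectation in $\xi$ of
\begin{equation}\label{second}
\Ga_z(t)+\rho\int_0^\infty u^zf_tR_u^2\,du=\Ga_z(t)+\rho\,\frac z{\mu_z}\,f_t^z,
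\end{equation}
where $z/\mu_z=1$ at $z=0$. Now take $\zeta_j=Y_j\xi$. For $0<s\le\frac12$ we
have $\mu_{s/2}^2/\mu_s=(2\pi)^{-1}\tan(\pi s/2)\le s/\pi$, and we arrive at
the following estimates, in which $|X|^2=X^*X$.

\begin{prop}\label{comm}
For $\bar\eta\le t\le\eta$ and $0<s\le\frac12$,
\begin{align}
\sum_j\big|[a_j,\ln f_t]\big|^2&\le T\left(\Ga_0(t)+\rho I\right),\label{comm1}\\
\sum_j\big|[a_j,f_t^{\pm s/2}]\big|^2&\le
\frac{sT}\pi\left(\mu_s\Ga_{\pm s}(t)+\rho s\,f_t^{\pm s}\right).\label{comm2}
\end{align}
\end{prop}

\section{Differential inequality in the transmissivity}\label{flow}

The proof of Theorem \ref{op} has two steps. We first bound the operator
\begin{equation}\label{K}
K_t=I\otimes\ln f_{\bar t}-\ln f_t\otimes I,\qquad\tfrac12<t\le\eta,
\end{equation}
by a photon number operator. We then differentiate the left hand side of
(\ref{op1}) with respect to the transmissivity.

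\subsection{Comparison of the two outputs}
Let $b_j=a_j\otimes I$ and $e_j=I\otimes a_j$. As in \cite{W1}, introduce the
bright and the dark modes,
\begin{equation}\label{dark}
A_j=\sqrt t\,b_j+\sqrt{\bar t}\,e_j,\qquad d_j=\sqrt{\bar t}\,b_j-\sqrt t\,e_j .
\end{equation}
By (\ref{bs}), $d_jV_t=0$. Let $\xi\in\cF\otimes\cF$ be any Schwartz unit
vector, and put $\mathcal N=\sum_j\|d_j\xi\|^2$. Adjoin $n$ auxiliary modes
$o_j$ in the vacuum state, and keep the notation $\xi$ for the extended vector.

We connect $e$ to $b$ by a path of modes. For $\bar t\le r\le t$ let
\begin{equation}\label{path}
c_j(r)=\sqrt r\,\big(A_j+y(r)d_j\big)+w(r)o_j,\qquad
w(r)=\sqrt{1-r-ry(r)^2}\,,
\end{equation}
where
\begin{equation}\label{y}
y(r)=\sqrt{\frac{\bar t}t}+\ga\left(\frac1t-\frac1r\right),\qquad
\ga=\frac{\sqrt{t\bar t}}{2t-1}\,.
\end{equation}
Then $y(\bar t)=-\sqrt{t/\bar t}$. The function $r^{-1}-1-y(r)^2$ is strictly
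concave in $r^{-1}$ and vanishes at both ends of the interval. Hence $w$ is
positive and smooth inside the interval, $c_j(\bar t)=e_j$, and $c_j(t)=b_j$.

For $X\in\cA$ let $X(c)$ denote the operator $X$ acting on the modes
$c_1(r),\ldots,c_n(r)$. If $X$ is self-adjoint and independent of $r$, then
\begin{equation}\label{der}
\frac d{dr}\lan\xi,X(c)\xi\ran
=2\,{\rm Re}\sum_j\big\lan c_j'(r)\xi,\,[a_j,X](c)\,\xi\big\ran,
\end{equation}
see the Appendix. Since $o_j\xi=0$, formulas (\ref{path}) and (\ref{y}) give
\begin{equation}\label{cprime}
r\,c_j'(r)\xi=\tfrac12\,c_j(r)\xi+\ga r^{-1/2}d_j\xi .
\end{equation}
Consider $J(r)=\lan\xi,(\ln f_r)(c)\xi\ran$. By (\ref{gen}), the first term in
(\ref{cprime}) contributes $-\lan\xi,(\cL\ln f_r)(c)\xi\ran$ to $rJ'(r)$.
Therefore, by (\ref{defect}),
\begin{equation}\label{J1}
rJ'(r)=q+2\ga r^{-1/2}\,{\rm Re}\sum_j\big\lan d_j\xi,[a_j,\ln f_r](c)\xi\big\ran,
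\qquad q=\lan\xi,\Ga_0(r)(c)\xi\ran .
\end{equation}
From (\ref{comm1}) it follows that
\begin{equation}\label{J2}
rJ'(r)\ge q-2\ga\sqrt{\frac{T\mathcal N(q+\rho)}r}
\ge-\rho-\frac{T\ga^2\mathcal N}r\,.
\end{equation}
We divide by $r$ and integrate from $\bar t$ to $t$. We have
$J(\bar t)-J(t)=\lan\xi,K_t\xi\ran$ and
$\ga^2(\bar t^{-1}-t^{-1})=(2t-1)^{-1}$, which yields the following bound.

\begin{prop}\label{Kprop}
For $\frac12<t\le\eta$ and any Schwartz vector $\xi\in\cF\otimes\cF$,
\begin{equation}\label{K1}
\lan\xi,K_t\xi\ran\le\frac T{2t-1}\sum_j\|d_j\xi\|^2
+\rho\,\|\xi\|^2\ln\frac t{\bar t}\,.
\end{equation}
\end{prop}

\subsection{Variation of the exponent}
Let $\phi\in\cF$ be a unit vector with finitely many photons, and put
$\psi=V_t\phi$. We identify $\cF_m$ with the symmetric subspace of
$(\C^n)^{\otimes m}$ and denote by $V_{k,l}:\cF_{k+l}\to\cF_k\otimes\cF_l$ the
inclusion. Then
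\begin{equation}\label{binom}
V_t\big|_{\cF_m}=\bigoplus_{k+l=m}\sqrt{\binom mk t^k\bar t^{\,l}}\;V_{k,l}.
\end{equation}
Hence $\partial_t\psi=\frac12\sum_j(t^{-1}b_j^*b_j-\bar t^{-1}e_j^*e_j)\psi$.
Also $t^{-1/2}b_j\psi=\bar t^{-1/2}e_j\psi$. With the notation
$\lan Z\ran=\lan\psi,Z\psi\ran$, these two relations imply that for fixed
$X,Y\in\cA$,
\begin{equation}\label{shift}
\frac d{dt}\lan X\otimes Y\ran
=-\frac1t\lan\cL X\otimes Y\ran+\frac1{\bar t}\lan X\otimes\cL Y\ran .
\end{equation}

For $\frac12\le t\le\eta$ set $s=(2t-1)/T\le\frac12$ and
\begin{equation}\label{Psi}
\xi=\big(f_t^{-s/2}\otimes f_{\bar t}^{s/2}\big)\psi,\qquad
\Psi(t)=\|\xi\|^2=\lan f_t^{-s}\otimes f_{\bar t}^{s}\ran .
\end{equation}
We have $\Psi(\frac12)=1$, and we need to estimate $\Psi(\eta)$. When we
differentiate $\Psi$, the terms with $\cL$ in (\ref{defect}) and (\ref{shift})
cancel. What remains is
\begin{equation}\label{Psi1}
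\Psi'(t)=\frac2T\lan\xi,K_t\xi\ran-\mathcal I,
\end{equation}
where
\begin{equation}\label{I}
\mathcal I=\frac{\mu_s}t\lan\Ga_{-s}(t)\otimes f_{\bar t}^{s}\ran
+\frac{\mu_s}{\bar t}\lan f_t^{-s}\otimes\Ga_s(\bar t)\ran\ge0 .
\end{equation}
Since $d_j\psi=0$,
\begin{equation}\label{dxi}
d_j\xi=\sqrt{\bar t}\,\big([a_j,f_t^{-s/2}]\otimes f_{\bar t}^{s/2}\big)\psi
-\sqrt t\,\big(f_t^{-s/2}\otimes[a_j,f_{\bar t}^{s/2}]\big)\psi .
\end{equation}
We apply (\ref{comm2}) to both terms and use that $sT=2t-1$:
\begin{equation}\label{dxi2}
\sum_j\|d_j\xi\|^2\le\frac{2(2t-1)}\pi\left(t\bar t\,\mathcal I+\rho s\Psi\right).
\end{equation}
The factor $2t-1$ compensates the singularity in (\ref{K1}). Inserting
(\ref{K1}) and (\ref{dxi2}) into (\ref{Psi1}), we get
\begin{equation}\label{Psi2}
\Psi'(t)\le\left(\frac{4t\bar t}\pi-1\right)\mathcal I
+\frac\rho T\left(\frac{4(2t-1)}\pi+2\ln\frac t{\bar t}\right)\Psi(t).
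\end{equation}
The first term is nonpositive. The coefficient of $\Psi$ is nonnegative, and
its integral over $[\frac12,1]$ is $\rho T^{-1}(\pi^{-1}+2\ln2)\le\rho$. Hence
$\Psi(\eta)\le e^\rho$. The vectors $\phi$ with finitely many photons are dense,
so Theorem \ref{op} follows.

\section{Upper bound on the fidelity}\label{codes}

\subsection{The decoder}
The fidelity is linear and continuous in the input state. We may therefore
consider a pure input $\phi\in R\otimes\cF_{\le L}$, for some finite $L$. Put
$\psi=V_\eta\phi$, and let $U:B\to\hat R\otimes B'$ be an isometric dilation of
the decoder. The projection of $U\psi$ on $\Omega$ has the form
$\sqrt F\,\Omega\otimes\zeta$, where $\zeta\in B'\otimes E$ is a unit vector.
We denote marginals by subscripts. The state $\tau=\zeta_E$ is supported on
$\cF_{\le L}$, and the vector $\om=U^*(\Omega\otimes\zeta)$ satisfies
\begin{equation}\label{om}
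\lan\om,\psi\ran=\sqrt F,\qquad\|\om\|\le1,\qquad
\om_{RE}\le M^{-1}I\otimes\tau .
\end{equation}
The last inequality holds because a contraction acting on the system that is
traced out can only decrease the marginal.

More generally, let $\om$ be any vector with $\|\om\|\le1$ and
$\om_{RE}\le M^{-1}I\otimes f$, where $f\ge0$ is either invertible or of finite
rank. Inverses are taken on the support. The $RE$ marginal of $f^{-1/2}\om$ is
at most $M^{-1}I$, and its $B$ marginal has the same nonzero spectrum. Hence
for any trace class operator $\sg\ge0$ on $B$,
\begin{equation}\label{mono}
\lan\om,(\sg\otimes f^{-1})\om\ran\le\frac{\Tr\sg}M\,.
\end{equation}
Projecting the factor $B$ of $\om$ on $\cF_{\le L}$ preserves our assumptions
and does not change $\lan\om,\psi\ran$. Thus, if $\sg$ is a positive definite
operator on $\cF_{\le L}$ and $Z=\sg^{-1}\otimes f$, then for $0<s\le1$ and
$x>0$,
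\begin{align}
|\lan\om,\psi\ran|^2&\le\left(\frac{\Tr\sg}M\right)^s\lan\psi,Z^s\psi\ran,
\label{one1}\\
|\lan\om,\psi\ran|&\le\big\|{\bf 1}_{\{Z>x\}}\psi\big\|
+\left(\frac{x\Tr\sg}M\right)^{1/2}.\label{one2}
\end{align}
Indeed, (\ref{one1}) follows from the Cauchy--Schwarz inequality and
$\lan\om,Z^{-s}\om\ran\le\lan\om,Z^{-1}\om\ran^s$, and (\ref{one2}) follows from
${\bf 1}_{\{0<Z\le x\}}\le xZ^{-1}$. Bounds of the type (\ref{one1}) are the
usual starting point of R\'enyi converses, cf.\ \cite{SW}.

\subsection{Regularization}
Let $\be\in\C^n$ be random, with density proportional to $e^{-2\La|\be|}$. Its
law is invariant under the unitary group $U(n)$, and
\begin{equation}\label{mom}
\E|\be|^2=\frac{2n(2n+1)}{4\La^2}\le\frac{3n^2}{2\La^2}\,.
\end{equation}
For an operator $X\ge0$ supported on $\cF_{\le L}$ and for $\de>0$, put
\begin{equation}\label{smooth}
f=\de I+\E X_\be,\qquad X_\be=W(\be)XW(\be)^*.
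\end{equation}
Since $\be$ has all moments, $\E X_\be\in\cS$. We have
$[a_j,X_\be]=-\partial X_\be/\partial\bar\be_j$, and integration by parts gives
$[a_j,f]=\E(\ka_jX_\be)$ with $\ka_j=-\La\be_j/|\be|$. As
$\sum_j|\ka_j|^2=\La^2$, the matrix
$\left(\begin{smallmatrix}\La^2&\ka^*\\ \ka&I_n\end{smallmatrix}\right)$ is
nonnegative. Tensoring it with $X_\be$ and averaging, we obtain (\ref{block}).
Thus $f$ is $\La$-regular.

\subsection{Unbounded energy}
Take $X=\tau$ in (\ref{smooth}). At unbounded energy $f$ need not be close to
$\tau$, so we move the noise to the dark modes. The operator
\begin{equation}\label{Ub}
U_\be=W(-\be/\sqrt G)\otimes W(\be)
\end{equation}
displaces the dark modes of $V_\eta$ by $-\be/\sqrt\eta$ and does not act on the
bright ones. The dark modes of $\psi$ are in the vacuum, and the law of $\be$
is invariant under multiplication by a phase. Therefore
\begin{equation}\label{c}
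\E\,U_\be^*\psi=c\,\psi,\qquad
c=\E\,e^{-|\be|^2/(2\eta)}\ge e^{-\E|\be|^2}\ge e^{-3n^2/(2\La^2)}.
\end{equation}
Put $\om'=\E\,U_\be\om$, with $\om$ from (\ref{om}). Then
$\lan\om',\psi\ran=c\sqrt F$ and $\|\om'\|\le1$. By convexity of the map
$\om\mapsto|\om\ran\lan\om|$, we also have $\om'_{RE}\le M^{-1}I\otimes f$.

Let $\sg$ be the compression of $h=\cP_{1/G}(f)$ to $\cF_{\le L}$. By
(\ref{P1}), $\Tr\sg\le G^n+\de\dim\cF_{\le L}$. By (\ref{jensen}), $\sg^{-s}$
does not exceed the compression of $h^{-s}$. We apply (\ref{one1}) to $\om'$,
use Theorem \ref{op}, and let $\de\to0$. The result is
\begin{equation}\label{Fb}
F\le\exp\left(\frac{3n^2}{\La^2}+\frac{\La^2}{e^T-1}\right)
\left(\frac{G^n}M\right)^{(2\eta-1)/T}.
\end{equation}
For $\La^2=\sqrt3\,ne^{T/2}$ and $T\ge2$, the argument of the exponential is at
most $4ne^{-T/2}$. The bound does not depend on $L$, so (\ref{unb1}) holds for
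all codes. The choice $T=2\ln(4n)$ gives the upper bound in (\ref{unb2}).

\section{Fixed photon numbers}\label{sectors}

At finite energy we compare each sector $\cF_k\otimes\cF_l$ of the output with
the maximally mixed state on it. Fix $\frac12<\eta_0<\eta_1<\eta$, and for
$n\ge2$ put
\begin{equation}\label{par}
L=n^3,\quad\La^2=3n^2(L+1),\quad T=\ln(1+\La^2),\quad s=\frac{2\eta_0-1}T\,.
\end{equation}
Then $T\ge2$, $s$ is of order $1/\ln n$, and the constant in (\ref{op1}) equals
$e$. We call a pair $(k,l)$ {\it good} if $m=k+l\le L$ and $k\ge\eta_1m$. We
write $\tr$ for the normalized trace on $\cF_k$, and $X^{(k)}$ for the diagonal
block of an operator $X$ in $\cF_k$.

\subsection{The inequality in one sector}
For $k'\le k$, an operator $X$ on $\cF_{k'}$ lifts to the operator
$\up X=V_{k',k-k'}^*(X\otimes I)V_{k',k-k'}$ on $\cF_k$. The target space will
be clear from the context. The lift is unital, completely positive and
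$U(n)$-covariant. The spaces $\cF_k$ are inequivalent irreducible
representations of $U(n)$, so the lift preserves $\tr$. If $k'+l'=k+l$ and
$k'\le k$, then for $Y$ on $\cF_{k'}$ and $X$ on $\cF_l$,
\begin{equation}\label{lift}
V_{k',l'}^*(Y\otimes\up X)V_{k',l'}=V_{k,l}^*(\up Y\otimes X)V_{k,l},
\end{equation}
because both sides are the compression of $Y\otimes I\otimes X$ to the
symmetric subspace.

Let $(k,l)$ be good, $m=k+l$, and let $X>0$ be an operator on $\cF_l$ with
$\tr X\le2$. Let $\widetilde X$ be the direct sum of its lifts to $\cF_{l'}$,
$l\le l'\le m$, and put
\begin{equation}\label{fh}
f=I+\E\widetilde X_\be,\qquad h=\cP_{\bar\eta_0/\eta_0}(f).
\end{equation}
Both operators preserve the photon number. We claim that
\begin{equation}\label{claim}
f\ge\tfrac14\widetilde X,\qquad\tr h^{(k')}\le3\quad\text{for all }k'.
\end{equation}
For the first inequality, note that $\overline W=\E W(\be)$ commutes with
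$U(n)$, so it acts on $\cF_{l'}$ as a real scalar. For a unit vector
$\xi\in\cF_{l'}$,
\begin{equation}\label{scal}
1-{\rm Re}\lan\xi,W(\be)\xi\ran\le\tfrac12\|(\be\cdot a^*-\bar\be\cdot a)\xi\|^2
\le(l'+\tfrac12)|\be|^2 .
\end{equation}
By (\ref{mom}) and (\ref{par}), the scalar is at least $\frac12$ for $l'\le L$.
Hence $\E\widetilde X_\be\ge\overline W\widetilde X\overline W\ge\frac14\widetilde X$.
For the second inequality, note that $h-I$ is the image of $\widetilde X$ under
the adjoint of a $U(n)$-covariant channel. This channel sends the maximally
mixed state on $\cF_{k'}$ to an invariant state, which is a mixture of
maximally mixed states on the spaces $\cF_{l'}$. Hence
$\tr h^{(k')}\le1+\tr X$.

Apply Theorem \ref{op} with $\eta_0$ in place of $\eta$, and restrict it to
$\cF_m$. By (\ref{binom}),
\begin{equation}\label{can}
\sum_{k'+l'=m}p_{k'}V_{k',l'}^*\left((h^{(k')})^{-s}\otimes(f^{(l')})^s\right)
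V_{k',l'}\le eI,\qquad p_{k'}=\binom m{k'}\eta_0^{k'}\bar\eta_0^{\,l'}.
\end{equation}
We keep only the terms with $k'\le k$. By Markov's inequality, their total
weight $p$ is at least $1-\eta_0/\eta_1$. In these terms $l\le l'\le m$, so
$(f^{(l')})^s\ge\frac12\up(X^s)$ by (\ref{claim}) and (\ref{jensen}). We move
the lift to the first factor by (\ref{lift}). Then (\ref{jensen}) shows that
\begin{equation}\label{avg}
\sum_{k'\le k}\frac{p_{k'}}p\,\up\big((h^{(k')})^{-s}\big)\ge Y^{-s},\qquad
Y=\sum_{k'\le k}\frac{p_{k'}}p\,\up h^{(k')} .
\end{equation}
This establishes the following statement, with $C_0=2e/(1-\eta_0/\eta_1)$.

\begin{prop}\label{micro}
Let $(k,l)$ be good, and let $X>0$ be an operator on $\cF_l$ with $\tr X\le2$.
There is an operator $Y>0$ on $\cF_k$ with $\tr Y\le3$ such that
\begin{equation}\label{micro1}
V_{k,l}^*\left(Y^{-s}\otimes X^s\right)V_{k,l}\le C_0I .
\end{equation}
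\end{prop}

\subsection{Summation over the sectors}
Consider a code with a pure input in $R\otimes\cF_{\le L}$, and let $\psi$,
$\om$, $\tau$ be as in (\ref{om}). Put $X_l=I+D_l\tau^{(l)}$, so that
$\tr X_l\le2$. For each good pair let $Y_{k,l}$ be the operator that
Proposition \ref{micro} assigns to $X_l$, and for the other pairs let
$Y_{k,l}=0$. Define
\begin{equation}\label{sf}
f=(L+1)\bigoplus_{l\le L}\frac{X_l}{D_l}\,,\qquad
\sg=\bigoplus_{k\le L}\frac1{D_k}\Big(I+\sum_{l\le L}Y_{k,l}\Big).
\end{equation}
By the pinching inequality $f\ge\tau$, and $\Tr\sg\le4(L+1)^2$. We use
(\ref{one2}) with $x=M/(4n(L+1)^2)$. The operator $Z$ preserves each sector, so
\begin{equation}\label{sum}
F\le\sum_{k,l}\big\|{\bf 1}_{\{Z>x\}}\psi_{k,l}\big\|^2+3n^{-1/2},
\end{equation}
where $\psi_{k,l}$ is the component of $\psi$ in $R\otimes\cF_k\otimes\cF_l$.

By (\ref{binom}), $\psi_{k,l}$ lies in the range of $I\otimes V_{k,l}$, and the
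numbers $\|\psi_{k,l}\|^2$ form the following probability law. The total
$m=k+l$ is distributed as the photon number of the input, and given $m$, the
number $k$ is binomial with parameters $m$ and $\eta$. Put
\begin{equation}\label{Xi}
\Xi=\ln\frac{D_k}{D_l}\,.
\end{equation}
For a good pair, Markov's inequality and (\ref{micro1}) give
\begin{equation}\label{goodp}
\big\|{\bf 1}_{\{Z>x\}}\psi_{k,l}\big\|^2\le\|\psi_{k,l}\|^2
\min\left\{1,\;C_0\left(\frac{4n(L+1)^3e^{\Xi}}M\right)^s\right\}.
\end{equation}
By (\ref{par}), $C_0(4n(L+1)^3)^s\le C_1$ for a constant $C_1\ge1$ independent
of $n$.

Suppose now that $\ln M\ge n^{2/3}$ and that $n$ is large. If $m\le\sqrt n$,
then in the sector $(k,l)$ we have $Z\le2(L+1)D_k\le2(L+1)n^{\sqrt n}<x$, and
the sector contributes nothing to (\ref{sum}). By Hoeffding's inequality, the
pairs with $m>\sqrt n$ that are not good have total probability at most
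$e^{-2(\eta-\eta_1)^2\sqrt n}$. Finally, let $\mathcal E$ be a standard
exponential random variable independent of $(k,l)$, and put
\begin{equation}\label{Del}
\Delta=\frac{\ln C_1+\mathcal E}s\,,\qquad\E\Delta=O(\ln n).
\end{equation}
Then $\min\{1,C_1(e^\Xi/M)^s\}$ is the conditional probability, given $(k,l)$,
that $\Xi+\Delta\ge\ln M$. The resulting bound is linear in the input, so it
extends to mixed inputs, and we have the following proposition.

\begin{prop}\label{conv}
Every code with at most $n^3$ photons and $\ln M\ge n^{2/3}$ satisfies
\begin{equation}\label{conv1}
F\le\Pb(\Xi+\Delta\ge\ln M)+O(n^{-1/2}),
\end{equation}
where the error term depends only on $\eta$.
\end{prop}

\section{Asymptotics of the code size}\label{asympt}

\subsection{Codes with a fixed number of photons}
The same variable $\Xi$ gives the lower bounds. We use the one-shot decoupling
theorem of Hayden, Horodecki, Winter and Yard \cite{HHWY} in the following
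form. Let $V:A\to B\otimes E$ be an isometry of finite-dimensional spaces, and
let $\varrho$ be the image of the maximally mixed state. Encode one half of
$\Omega$ into a Haar random subspace of $A$ of dimension $M$, and call the
output $\psi$. Then
\begin{equation}\label{dec}
\E\left\|\psi_{RE}-M^{-1}I\otimes\varrho_E\right\|_1\le
\left(M\,\dim E\;\Tr\varrho_B^2\right)^{1/2}.
\end{equation}
By Uhlmann's theorem, there is a decoder whose fidelity is at least one minus
the trace norm on the left.

Take $A=\cF_m$, and let the receiver first measure the photon number $k$.
Given $k$, the isometry is $V_{k,l}$, the state $\varrho_B$ is maximally mixed
on $\cF_k$, and the right hand side of (\ref{dec}) is $(Me^{-\Xi})^{1/2}$.
Averaging over $k$, we conclude that some code with exactly $m$ photons has
\begin{equation}\label{ach}
F\ge\E\max\left\{0,\;1-(Me^{-\Xi})^{1/2}\right\}.
\end{equation}
For $M>D_m$ this holds trivially, since $e^\Xi\le D_m$.

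If $n$ is fixed and $m\to\infty$, then $e^\Xi\to G^{n-1}$ in probability by
(\ref{dim}). Hence every size $M<\ep^2G^{n-1}$ is achievable, and so is $M=1$.
Thus $M(n,\ep)\ge\frac12\ep^2G^{n-1}$, which completes the proof of
(\ref{unb2}).

\subsection{The distribution of $\Xi$}
Let $m=\nu n$ with $\nu$ bounded. By Stirling's formula,
$\ln D_k=ng(k/n)+O(\ln n)$ uniformly in $k\le m$. By Hoeffding's inequality,
\begin{equation}\label{hoe}
|k-\eta m|\le\sqrt{m\ln n}
\end{equation}
with conditional probability at least $1-2n^{-2}$. On this event
$\Xi=nQ(\nu)+o(n)$, by the uniform continuity of $g$. The function
$xg'(x)=x\ln(1+x^{-1})$ is strictly increasing, so $Q'(\nu)>0$. It follows that
for fixed $\nu_0>0$ and $\de>0$, uniformly in $m\le\nu_0n$,
\begin{equation}\label{lln}
\Pb\big(\Xi+\Delta\ge n(Q(\nu_0)+\de)\,\big|\,m\big)=O(n^{-2}).
\end{equation}
If $\nu\in[N/2,N]$, then on the event (\ref{hoe}) Taylor's formula gives
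\begin{equation}\label{tay}
\Xi=nQ(\nu)+(k-\eta m)\big(g'(\eta\nu)+g'(\bar\eta\nu)\big)+O(\ln n).
\end{equation}
The linear term has variance $nv(\nu)$. By the Berry--Esseen theorem, uniformly
in $y\in\R$ and $\nu\in[N/2,N]$,
\begin{equation}\label{be}
\Pb(\Xi\ge y\,|\,m)=\Phi\left(\frac{nQ(\nu)-y}{\sqrt{nv(\nu)}}\right)
+O\left(\frac{\ln n}{\sqrt n}\right).
\end{equation}
Since $\Phi$ is Lipschitz and $\E\Delta=O(\ln n)$, the same formula holds with
$\Xi+\Delta$ in place of $\Xi$.

\subsection{Maximal photon number constraint}
Let $y=nQ(N)+z\sqrt{nv(N)}$, with $z$ in a bounded set. On $[N/2,N]$ the
function $Q'$ is bounded below by a positive constant and $\sqrt v$ is
Lipschitz. Hence, with some constants $c,C>0$ and for large $n$,
\begin{equation}\label{monot}
nQ(\nu)-y+z\sqrt{nv(\nu)}\le(-cn+C\sqrt n)(N-\nu)\le0 .
\end{equation}
Consider a code with at most $nN$ photons and $\ln M\ge y$. In (\ref{conv1}) we
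use (\ref{be}) and (\ref{monot}) for $m\ge nN/2$, and (\ref{lln}) for
$m<nN/2$. This gives
\begin{equation}\label{up}
F\le1-\Phi(z)+O(n^{-1/2}\ln n).
\end{equation}
In the other direction, take $m=\lfloor nN\rfloor$ and $M=\lfloor e^y\rfloor$.
By (\ref{ach}) and (\ref{be}), there is a code with
\begin{equation}\label{low}
F\ge\Pb(\Xi\ge y+\ln n)-n^{-1/2}=1-\Phi(z)-O(n^{-1/2}\ln n).
\end{equation}
Choose $z=\Phi^{-1}(\ep)\pm C'n^{-1/2}\ln n$ with a large constant $C'$. With
the plus sign (\ref{up}) gives $F<1-\ep$, and with the minus sign (\ref{low})
gives $F>1-\ep$. This proves (\ref{main1}).

\subsection{Mean photon number constraint}
Let the mean photon number be at most $nN$. The input has weight at most
$Nn^{-2}$ outside $\cF_{\le n^3}$. Replacing it by its normalized compression
to this space changes $F$ by $O(n^{-1})$ and does not increase the mean. If
$\ln M\ge n(Q(\nu_0)+\de)$, then (\ref{conv1}), (\ref{lln}) and Markov's
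inequality show that
\begin{equation}\label{mean}
F\le\Pb(m>\nu_0n)+o(1)\le\frac N{\nu_0}+o(1).
\end{equation}
For $\nu_0>N/(1-\ep)$ and large $n$ this is less than $1-\ep$.

Conversely, let $N<\nu_0<N/(1-\ep)$. With probability $N/\nu_0$ use a code of
size $M(n,\ep';\nu_0)$, and otherwise send the vacuum. The mean photon number
is at most $nN$, and $F\ge(1-\ep')N/\nu_0>1-\ep$ for small $\ep'$. By
(\ref{main1}), the rate tends to $Q(\nu_0)$. Letting $\nu_0\to N/(1-\ep)$ from
both sides, we obtain (\ref{main2}). The proof of Theorem \ref{main} is
complete.

\section{Bounded correction at unbounded energy}\label{bounded}

It remains to prove (\ref{unb3}) and (\ref{unb4}). We keep the notation
$\psi,\om,\tau$ of (\ref{om}).

\subsection{Errors below one half}
Apply the isometry $V_{1/G}$ to $B$, and call its first output $E'$. By
(\ref{bs}), the vector $V_{1/G}\psi$ is invariant under the exchange of $E$ and
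$E'$. Let $\Pi$ be the spectral projection on which the copy of $\tau$ acting
on $E$ is strictly larger than the copy acting on $E'$. The exchange takes
$\Pi$ to a projection orthogonal to $\Pi$, so $\|\Pi V_{1/G}\psi\|^2\le\frac12$.
On vectors whose factor $E$ lies in the support of $\tau$ we have
$I-\Pi\le\tau_{E'}\otimes\tau_E^{-1}$. Hence, by (\ref{mono}) and (\ref{P1}),
\begin{equation}\label{half}
\|(I-\Pi)V_{1/G}\om\|^2\le\big\lan\om,(\cP_{1/G}(\tau)\otimes\tau^{-1})\om\big\ran
\le\frac{G^n}M\,.
\end{equation}
Splitting $\sqrt F=\lan V_{1/G}\om,V_{1/G}\psi\ran$ according to $\Pi$ and
$I-\Pi$, we obtain (\ref{unb3}).

\subsection{High transmissivity}
For the exponent $s=\frac12$ the Weyl symbol reduces the problem to a classical
one. Let $\mathsf g$ be a standard complex Gaussian vector in $\C^n$, with
$\E|\mathsf g_j|^2=1$, and define
\begin{equation}\label{heat}
\mathsf H_r\varphi(\al)=\E\,\varphi(\al+\sqrt r\,\mathsf g),\qquad
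\Op(\varphi)=\int\varphi(\al)|\al\ran\lan\al|\,d\al .
\end{equation}
The symbol of $\Op(\varphi)$ is $\mathsf H_1\varphi$, and $\varphi\le1$ implies
$\Op(\varphi)\le I$. We will use Borell's reverse hypercontractive inequality
\cite{Bor}. It states that if
$O_\ka u(z)=\E\,u(\ka z+\sqrt{1-\ka^2}\,\mathsf g)$, then for positive $u$, in
the norms of the law of $\mathsf g$,
\begin{equation}\label{borell}
\|O_\ka u\|_q\ge\|u\|_p\qquad\text{if}\quad q<p<1,\quad
\ka^2\le\frac{1-p}{1-q}\,.
\end{equation}

Let $\eta\ge\frac78$, and put
\begin{equation}\label{kap}
\ka=\frac{2\bar\eta}{1-2\bar\eta}\le\frac13\,,\qquad\text{so that}\qquad
1+\frac1\ka=\frac1{2\bar\eta}\,,\quad1+\ka\ge\frac1\eta\,.
\end{equation}
The Weyl symbol $w$ of $\tau^{1/2}$ is a real Schwartz function. It satisfies
$\int w^2d\al=\Tr\tau=1$, and $\mathsf H_{1/2}w$ is the symbol of $\tau^{1/2}$.
For $\de>0$ define
\begin{equation}\label{chi}
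\varphi(\al)=w(\sqrt{\bar\eta}\,\al),\qquad u=\de+\varphi^2,\qquad
\chi=\left(\mathsf H_{1/\ka-\ka}u\right)^{-1/2},
\end{equation}
and let $S=\Op(\chi_0)$, where
$\chi_0(\sqrt\eta\,\al)=\mathsf H_{1+\ka-1/\eta}\chi(\al)$. By (\ref{bs}), the
symbol of $V_\eta^*(S\otimes\tau^{1/2})V_\eta$ is
\begin{equation}\label{symb}
\mathsf H_{1+\ka}\chi\cdot\mathsf H_{1+1/\ka}\varphi=\mathsf H_1\vartheta,\qquad
\vartheta(\al)=\E\left[\chi(\al+\sqrt\ka\,\mathsf g)\,
\varphi(\al-\mathsf g/\sqrt\ka)\right].
\end{equation}
Here we used that $\mathsf g'+\sqrt\ka\,\mathsf g$ and
$\mathsf g'-\mathsf g/\sqrt\ka$ are independent when $\mathsf g'$ is an
independent copy of $\mathsf g$. Thus
$V_\eta^*(S\otimes\tau^{1/2})V_\eta=\Op(\vartheta)$.

Fix $\al$ and put $u_\al(z)=u(\al+z/\sqrt\ka)$. Then
$\chi(\al+\sqrt\ka\,z)=(O_\ka u_\al(z))^{-1/2}$, and $|\varphi|\le u^{1/2}$.
H\"older's inequality with the exponents $1+\ka^{-1}$ and $1+\ka$ gives
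\begin{equation}\label{hol}
\vartheta(\al)\le\left(\frac{\|u_\al\|_p}{\|O_\ka u_\al\|_q}\right)^{1/2},\qquad
p=\frac{1+\ka}2\,,\quad q=-\frac{1+\ka^{-1}}2\,.
\end{equation}
The condition in (\ref{borell}) reads $\ka(3\ka+1)\le1-\ka$, which is
$\ka\le\frac13$. Hence $\vartheta\le1$, and
\begin{equation}\label{Sineq}
V_\eta^*(S\otimes\tau^{1/2})V_\eta\le I .
\end{equation}

Let $\sg^{-1/2}$ be the compression of $S$ to $\cF_{\le L}$, and let $\xi_i$ be
an orthonormal basis of its eigenvectors. We estimate $\Tr\sg$ as in the proof
of the Berezin--Lieb inequality. By convexity of $x^{-2}$,
\begin{equation}\label{bl}
\Tr\sg=\sum_i\lan\xi_i,S\xi_i\ran^{-2}\le
\int\chi_0(\al)^{-2}\sum_i|\lan\al|\xi_i\ran|^2\,d\al,
\end{equation}
and
$\chi_0(\sqrt\eta\,\al)^{-2}\le\de+\mathsf H_{1+1/\ka-1/\eta}(\varphi^2)(\al)$.
The sum in the integral is at most $1$, and $\int\varphi^2d\al=\bar\eta^{-n}$.
Therefore
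\begin{equation}\label{trs}
\Tr\sg\le G^n+\de\dim\cF_{\le L}.
\end{equation}
Now (\ref{one1}), with $f=\tau$ and $s=\frac12$, together with (\ref{Sineq})
and (\ref{trs}), gives (\ref{unb4}) in the limit $\de\to0$. This completes the
proof of Theorem \ref{unb}.

\appendix

\section{Derivation of formula (\ref{der})}

In (\ref{path}), the coefficients of $c_j(r)$ with respect to $A_j,d_j,o_j$
form a real unit vector. Its derivative is orthogonal to it, so the operators
$c_j'$ and $c_j'^*$ commute with all $c_k$ and $c_k^*$. For $X=W(\be)$ we have
$X(c)=\exp(\be\cdot c^*-\bar\be\cdot c)$, and hence
\begin{equation}\label{app1}
\frac d{dr}X(c)=\sum_j\left(\be_jc_j'^*-\bar\be_jc_j'\right)X(c)
\end{equation}
on Schwartz vectors. Since $[a_j,W(\be)]=\be_jW(\be)$ and
$[W(\be),a_j^*]=-\bar\be_jW(\be)$, this can be written as
\begin{equation}\label{app2}
\frac d{dr}X(c)=\sum_j\left(c_j'^*\,[a_j,X](c)+[X,a_j^*](c)\,c_j'\right).
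\end{equation}
Every $X\in\cS$ is an integral of the operators $W(\be)$ against a Schwartz
function, and (\ref{app2}) is trivial for $X=I$. Thus (\ref{app2}) holds for
all $X\in\cA$. If $X=X^*$, then $[X,a_j^*]=[a_j,X]^*$, and the expectation of
(\ref{app2}) in $\xi$ is (\ref{der}). The same integral representation shows
that $\lan\xi,X(c)\xi\ran$ is continuous up to the endpoints $r=\bar t$ and
$r=t$.

\end{document}
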